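\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear]{natbib}
\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\cav}{cav}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\vb}{\overline{v}}

\begin{document}
\title{\textbf{Optimal Rating Design by Random Ironing}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Saeedi and Shourideh's characterization of optimal
ratings under moral hazard. The hard step, implementing every monotone
mean-preserving contraction of market values, is done by one explicit rating:
subtract a uniformly random multiple of market values from the target price,
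iron the difference, and pool wherever ironing does. An envelope argument
verifies this rating for all distributions at once. The characterization by
concavification of a gain function then follows from a classical ironing
inequality and finite-dimensional duality. Two examples show that the original
assertion about Lagrange multipliers needs qualification, and we give a necessary
and sufficient condition for a multiplier to exist.
\end{abstract}

\section{Introduction}

A seller who is rated by a platform cares about the rating because of the price
it will bring. Her incentives therefore depend on her expectation of the market's
expectation of her quality. Which schedules of such second-order expectations can
a rating produce? Which of them should a designer choose?

\citet{SS}, henceforth SS, answer both questions for monotone ratings. Their
Proposition 1 says that a monotone schedule can be produced exactly when it is a
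mean-preserving contraction of market values. Their main characterization,
Theorem 1, builds on this to express the designer's value through the concave
envelope of a \emph{gain function}. They prove the proposition by induction on
the number of states, followed by discretization, weak-$*$ compactness and
martingale convergence. For the theorem they also use an inversion of the
majorization order, Blackwell's theorem, a search over sign patterns of the
incentive constraints, and a multiplier theorem in a function space.

This paper proves both results without those tools. The main step is a formula
for the rating. To implement a schedule $p$ when market values are $\vb$, draw
$u$ uniformly from $[0,1]$, announce it, and pool the intervals on which
$p-u\vb$ has to be ironed to make it monotone.

To see why this works, follow the ironed version of $p-u\vb$ as $u$ rises. It
starts at $p$, because $p$ is monotone. It ends at zero, because $p$ is a
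contraction of $\vb$. Along the way it falls at a rate equal to the average of
$\vb$ over the current pool, and that average is what the market pays. The
expected payment is thus the total fall, which is $p$. The proof of Proposition
\ref{prop:main} is this argument applied to integrals of prices.

Theorem \ref{thm:main} then gives the designer's value for any number of tasks,
allowing market values to be unbounded and to have atoms. Its statement differs
from the one in SS in two ways, both of which are necessary. First, we keep two
boundary terms that vanish when market values range from $0$ to $1$. Second, SS
state their formula with one multiplier for all efforts, although their proof
selects a multiplier for each effort. A common multiplier need not exist, and at
an extreme effort there may be no multiplier at all. We show that the formula
always holds with an infimum over multipliers, and we determine exactly when the
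infimum is attained.

\subsection{Related Literature}

The closest work in economics is on optimization under majorization constraints.
\citet{KMS21} show that the extreme points of the set of monotone contractions
are the schedules obtained by pooling intervals, and \citet{KMS26} give simpler
proofs of their characterizations. The shortest earlier route we know to the
implementation result combines this classification with compactness and Choquet's
theorem, and reads the resulting mixture as a public lottery over partitions. We
write the lottery down, so our proof of implementation needs none of these three
ingredients. \citet{DS} study interim payoffs without monotonicity when there are
finitely many states.

The mixture we use is known in another form in martingale transport.
\citet{Kellerer} gives a Choquet representation of measures in convex order.
\citet{BJ} construct a canonical one, the \emph{sunset coupling}, by
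differentiating a curve of shadow measures, and \citet{BHN} express shadows
through convex hulls. For bounded values, our identity (\ref{eq:mixture})
corresponds to the sunset representation for the measures generated by the
quantile functions of values and prices. In addition, subtracting a multiple of
market values is the induction step of SS. What we add is the direct envelope
proof, which uses no theory of shadows, and its application to ratings.

The other ingredients are classical, and we prove them in the form we need.
Ironing is due to \citet{Myerson}. Its use under a majorization constraint, our
Lemma \ref{lem:iron}, appears in \citet{KMS21}; see also \citet{Rayo} and
\citet{BHM}. The envelope argument is an elementary case of \citet{MS}. The
penalty method for finding multipliers follows \citet{McShane}, and the condition
for their existence is the bounded steepness condition of \citet{Gale}.

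Section \ref{sec:model} sets out the model and the results. Section
\ref{sec:mult} contains the two examples on multipliers, and Section
\ref{sec:concl} concludes. The proofs are in the Appendix.

\section{A Model of Ratings and Moral Hazard}\label{sec:model}

The environment is that of SS. An agent chooses effort $a\in A\subset\R^N$ and
bears a differentiable cost $c(a)$. Effort determines the joint law of an
integrable value $v$ and an indicator $y$. The indicator has distribution
$G(\cdot|a)$, with density $g(\cdot|a)$ relative to a fixed measure. The
\emph{market value} of $y$ is $\vb(y)=\E[v|y]$. Expectations are taken under the
effort $a$ that the market anticipates, which we usually omit from the notation.

An intermediary commits to a \emph{rating}, a kernel $\pi(\cdot|y)$ from
indicators to signals $s$ in a compact Euclidean set. The market pays $\E[v|s]$,
so the agent faces the \emph{interim price}
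\[
p(y)=\int\E[v|s]\,d\pi(s|y).
\]
The rating is \emph{monotone} if $p$ is a nondecreasing function of $\vb$. This
is the comonotonicity condition of SS.\footnote{We identify functions that agree
almost surely. A null set of indicators can always be sent to separate signals,
whose prices Bayes' rule leaves free.} The intermediary chooses an effort and a
monotone rating to maximize
\begin{equation}\label{eq:obj}
W(a)+\E[\alpha(y)p(y)]
\quad\text{subject to}\quad
a\in\arg\max_{\hat a\in A}\int p(y)\,dG(y|\hat a)-c(\hat a),
\end{equation}
where $W$ is its direct payoff from effort and $\alpha$ is a welfare weight.

\subsection{Interim Prices: An Explicit Implementation}

\paragraph{Quantiles.}
Let $\Phi$ be the c.d.f.\ of $\vb$ and $v_Q$ its quantile function. Given $y$,
draw the \emph{rank} $i$ uniformly from $[\Phi(\vb(y)-),\Phi(\vb(y))]$. Then $i$
is uniform on $[0,1]$ and $\vb(y)=v_Q(i)$. If $G$ is continuous and $\vb$ is
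strictly increasing, the rank is just $G(y|a)$. For an integrable function $f$ of
the indicator, write $f_Q(i)=\E[f(y)|i]$. If $p$ is a nondecreasing function of
$\vb$, then $p_Q$ is nondecreasing and $p(y)=p_Q(i)$.

The \emph{tail integral} of an integrable $h$ on $(0,1)$ is $H(t)=\int_t^1h$. We
write $V$ and $Q$ for the tail integrals of $v_Q$ and $q$, and set
\[
\PP=\{q:(0,1)\to\R\ \text{nondecreasing and integrable}:\ Q\le V,\ Q(0)=V(0)\}.
\]

\paragraph{Partitions.}
A closed set $Z\subset[0,1]$ containing $0$ and $1$ describes a \emph{partition}.
Its cells are the points of $Z$ and the \emph{gaps} of $Z$, meaning the
components of $[0,1]\setminus Z$. Let $T_Zh$ equal $h$ on $Z$ and the average of
$h$ on each gap. Thus $T_Zv_Q$ is the price when the market learns the cell that
contains the rank. The tail integral of $T_Zh$ agrees with $H$ on $Z$ and is
affine on each gap. We denote it by $H^Z$, and note that it is linear in $H$.

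The concave envelope $\cav H$ is continuous. It agrees with $H$ at $0$ and $1$
and is affine on each gap of the \emph{contact set} $\{t:\cav H(t)=H(t)\}$. Since
no chord of $H$ rises above $\cav H$,
\begin{equation}\label{eq:cav}
\cav H(t)=\max_Z H^Z(t),\quad
\text{and the contact set is a maximizer for every }t.
\end{equation}
When $Z$ is the contact set, $T_Zh=-(\cav H)'$ is nondecreasing. It is called the
\emph{ironed} version of $h$.

\begin{prop}\label{prop:main}
Let $q\in\PP$, and let $Z_u$ be the contact set of $Q-uV$. Then
\begin{equation}\label{eq:mixture}
q=\int_0^1T_{Z_u}v_Q\,du .
\end{equation}
The rating that draws an independent uniform $u\in[0,1]$, and announces $u$ and
the cell of $Z_u$ containing the rank, has interim price $\E[q(i)|y]$. In
particular, a nondecreasing function of $\vb$ is an interim price if and only if
it is a mean-preserving contraction of $\vb$.
\end{prop}

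The last sentence contains Proposition 1 of SS.

\begin{example}
Take three equally likely states with $\vb=(0,6,12)$ and $p=(4,5,9)$. Then
$p-u\vb=(4,\,5-6u,\,9-12u)$. Ironing pools nothing for $u<1/6$, the two lowest
states for $1/6<u<1/2$, and all three for $u>1/2$. As (\ref{eq:mixture}) requires,
\[
\tfrac16(0,6,12)+\tfrac13(3,3,12)+\tfrac12(6,6,6)=(4,5,9).
\]
\end{example}

\subsection{The Main Characterization}

\paragraph{The First Order Approach.}
Let $\ell(y)=\nabla_ag(y|a)/g(y|a)$ be the score. Like SS, we work under the
first order approach. The following assumption spells this out.

\begin{assumption}\label{ass:foa}
At each $a$, the functions $\alpha$, $\ell$, $\alpha p$ and $\ell p$ are
integrable for every monotone rating, and derivatives in effort can be taken under
the integral sign. The incentive constraint in (\ref{eq:obj}) can be replaced by
\begin{equation}\label{eq:foc}
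\E[\ell p]=\nabla c(a).
\end{equation}
\end{assumption}

Let $B(a)$ be the set of marginal benefits $\E[\ell p]$ generated by monotone
ratings, and call $a$ \emph{implementable} if $\nabla c(a)\in B(a)$. Let $w(a)$
be the supremum of the objective over monotone ratings that satisfy
(\ref{eq:foc}), with $w(a)=-\infty$ if there are none. The intermediary's value
is $w^*=\sup_aw(a)$.

Let $F(\cdot|\hat a;a)$ be the c.d.f.\ of the rank when the market anticipates
$a$ and the agent chooses $\hat a$. For $\lambda\in\R^N$, the gain function of SS
is\footnote{Across the interval of ranks that belongs to an atom of $\vb$, our
definition makes $\Gamma$ affine.}
\[
\Gamma(i;\lambda,a)=\int_i^1\alpha_Q(j)\,dj
-\lambda\cdot\Big[\nabla_{\hat a}F(i|\hat a;a)\big|_{\hat a=a}+\nabla c(a)\Big].
\]
Its concavified value is
\[
D(a,\lambda)=W(a)-\lambda\cdot\nabla c(a)-\int_0^1v_Q(i)\,d\cav\Gamma(i;\lambda,a).
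\]
When market values are bounded, integration by parts gives
\begin{equation}\label{eq:parts}
D(a,\lambda)=W(a)+\int_0^1\cav\Gamma\,dv_Q
+v_Q(0)\E[\alpha]+\big(v_Q(1)-v_Q(0)-1\big)\lambda\cdot\nabla c(a),
\end{equation}
where $v_Q(0)$ and $v_Q(1)$ are one-sided limits. The first two terms form the
expression in Theorem 1 of SS. The last two vanish if $v_Q(0)=0$ and $v_Q(1)=1$,
but they cannot be dropped in general. For instance, adding a constant to $v$
changes $w(a)$ when $\E[\alpha]>0$, and it changes neither $\Gamma$ nor $dv_Q$.

\begin{thm}\label{thm:main}
Under Assumption \ref{ass:foa}, the following hold for every $a\in A$.
\begin{enumerate}
\item For every $\lambda$, $D(a,\lambda)$ is the maximum over monotone ratings of
the Lagrangian
\[
W(a)+\E[\alpha p]+\lambda\cdot\big(\E[\ell p]-\nabla c(a)\big).
\]
It is attained by revealing the rank where $\cav\Gamma=\Gamma$ and pooling each
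maximal interval where $\cav\Gamma>\Gamma$.

\item We have $w(a)=\inf_\lambda D(a,\lambda)$, and some rating attains $w(a)$ if
$a$ is implementable. Hence
\begin{equation}\label{eq:D}
w^*=\sup_{a\in A}\ \inf_{\lambda\in\R^N}D(a,\lambda),\tag{D}
\end{equation}
and the supremum is a maximum whenever the intermediary's problem has a solution.

\item Let $a$ be implementable. A multiplier $\lambda(a)$ with
$w(a)=D(a,\lambda(a))$ exists if and only if there is a constant $\kappa\ge0$
such that every monotone rating satisfies
\begin{equation}\label{eq:steep}
W(a)+\E[\alpha p]\le w(a)+\kappa\,\big|\E[\ell p]-\nabla c(a)\big|.
\end{equation}
This condition holds if $\alpha$ is constant, or if $\nabla c(a)$ lies in the
relative interior of $B(a)$.
\end{enumerate}
\end{thm}

In words, (\ref{eq:steep}) says that the gain from violating the incentive
constraint is at most proportional to the violation. When it holds at the
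implementable efforts, $w^*$ is the highest value of $D(a,\lambda(a))$ over those
efforts. This is the formula of SS with the multiplier chosen effort by effort,
as in their proof.

When $\alpha=0$ and $a$ is implementable, part 1 gives
$D(a,\lambda)-w(a)=\max_{b\in B(a)}\lambda\cdot(b-\nabla c(a))$. The multipliers
are then the outward normals to the convex set $B(a)$ at $\nabla c(a)$, so a
nonzero one exists exactly when $\nabla c(a)$ is on the boundary of $B(a)$.

\section{The Role of the Multipliers}\label{sec:mult}

Can the infimum in (\ref{eq:D}) be replaced by a fixed multiplier? Two examples
with a common technology show that it cannot. Let
\[
A=[0,\tfrac12],\qquad v=y\in[0,1],\qquad g(y|a)=1+a(2y-1),\qquad c(a)=a^2/2.
\]
By (\ref{eq:parts}), $D$ is here exactly the expression in SS. The agent's payoff
is strictly concave in effort, with constant marginal benefit
$\int_0^1p(y)(2y-1)\,dy$. The score is smooth and strictly increasing in $y$.
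Part 1 of Theorem \ref{thm:main}, with $\alpha=0$ and $\lambda=\pm1$, therefore
shows that the marginal benefit is largest under full disclosure and smallest
under no disclosure. Thus $B(a)=[0,1/6]$. The agent's best response equals her
marginal benefit, so the first order approach is valid, and the implementable
efforts form the interval $[0,1/6]$.

\begin{example}[The multiplier depends on effort]
Let $\alpha=0$ and $W(a)=a^2$. Then $w^*=1/36$ and
$D(a,\lambda)=a^2-\lambda a+\max\{\lambda,0\}/6$. For every $\lambda$,
\[
\max_{a\in A}D(a,\lambda)\ge
\tfrac12D(\tfrac1{12},\lambda)+\tfrac12D(\tfrac14,\lambda)\ge\tfrac5{144}>w^*.
\]
\end{example}

\begin{example}[A multiplier may not exist]
Let $\alpha(y)=1-\sqrt y$, and let $W$ equal $1$ at $a=1/6$ and $0$ elsewhere.
Since $0\le\alpha p\le1$, we have $w^*=w(1/6)$. For $q\in\PP$, integration by
parts gives
\[
\int_0^1\ell_Q\,(v_Q-q)\,di=\int_0^1(V-Q)\,d\ell_Q,
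\]
which is positive unless $q=v_Q$. Hence only the price $p=\vb$ implements $1/6$,
and its Lagrangian equals $w^*$ for every $\lambda$. However, $\alpha+\lambda\ell$
is strictly decreasing near $y=0$, whatever $\lambda$ is. Its covariance with $y$
on a short interval at the bottom is therefore negative, and pooling that interval
strictly raises the Lagrangian. So $D(1/6,\lambda)>w^*$ for every $\lambda$.
\end{example}

The second example also shows that a condition such as (\ref{eq:steep}) is needed
even if one maximizes only over implementable efforts.

\section{Conclusion}\label{sec:concl}

One operation answers both of our opening questions. Ironing $p_Q-uv_Q$ at a
uniformly drawn $u$ implements the interim price $p$, and ironing
$\alpha_Q+\lambda\cdot\ell_Q$ maximizes the intermediary's Lagrangian. SS go on,
under further assumptions, to ask when a deterministic partition is itself
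incentive compatible and when it takes the form of censorship. We have not
revisited those applications.

\begin{thebibliography}{99}

\bibitem[Beiglb\"ock et~al.(2022)]{BHN}
Beiglb\"ock, M., D. Hobson, and D. Norgilas (2022): ``The Potential of the Shadow
Measure,'' \emph{Electronic Communications in Probability}, 27. arXiv:2008.09936.

\bibitem[Beiglb\"ock and Juillet(2021)]{BJ}
Beiglb\"ock, M. and N. Juillet (2021): ``Shadow Couplings,'' \emph{Transactions
of the American Mathematical Society}, 374. arXiv:1609.03340.

\bibitem[Bergemann et~al.(2022)]{BHM}
Bergemann, D., T. Heumann, and S. Morris (2022): ``Screening with Persuasion,''
working paper.

\bibitem[Doval and Smolin(2024)]{DS}
Doval, L. and A. Smolin (2024): ``Persuasion and Welfare,'' \emph{Journal of
Political Economy}, 132. arXiv:2109.03061.

\bibitem[Gale(1967)]{Gale}
Gale, D. (1967): ``A Geometric Duality Theorem with Economic Applications,''
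\emph{Review of Economic Studies}, 34, 19--24.

\bibitem[Kellerer(1973)]{Kellerer}
Kellerer, H. G. (1973): ``Integraldarstellung von Dilationen,'' in
\emph{Transactions of the Sixth Prague Conference on Information Theory,
Statistical Decision Functions, Random Processes}.

\bibitem[Kleiner et~al.(2021)]{KMS21}
Kleiner, A., B. Moldovanu, and P. Strack (2021): ``Extreme Points and
Majorization: Economic Applications,'' \emph{Econometrica}, 89, 1557--1593.

\bibitem[Kleiner et~al.(2026)]{KMS26}
Kleiner, A., B. Moldovanu, and P. Strack (2026): ``Extreme Points and
Majorization,'' Cowles Foundation Discussion Paper 2492.

\bibitem[McShane(1973)]{McShane}
McShane, E. J. (1973): ``The Lagrange Multiplier Rule,'' \emph{American
Mathematical Monthly}, 80, 922--925.

\bibitem[Milgrom and Segal(2002)]{MS}
Milgrom, P. and I. Segal (2002): ``Envelope Theorems for Arbitrary Choice Sets,''
\emph{Econometrica}, 70, 583--601.

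\bibitem[Myerson(1981)]{Myerson}
Myerson, R. B. (1981): ``Optimal Auction Design,'' \emph{Mathematics of
Operations Research}, 6, 58--73.

\bibitem[Rayo(2013)]{Rayo}
Rayo, L. (2013): ``Monopolistic Signal Provision,'' \emph{B.E. Journal of
Theoretical Economics}, 13.

\bibitem[Saeedi and Shourideh(2020)]{SS}
Saeedi, M. and A. Shourideh (2020): ``Optimal Rating Design under Moral Hazard,''
arXiv:2008.09529. Result numbers refer to the revised version with this title.

\end{thebibliography}

\appendix

\section{Proofs}

\subsection{Proof of Proposition \ref{prop:main}}

\begin{proof}
\textbf{1. The identity.} Fix $t\in[0,1]$. By (\ref{eq:cav}),
\[
\varphi(u):=\cav(Q-uV)(t)=\max_Z\big[Q^Z(t)-uV^Z(t)\big],
\]
and $Z_u$ is a maximizer. Since $Q$ is concave, $\varphi(0)=Q(t)$. Since $Q-V$ is
nonpositive and vanishes at both ends, $\varphi(1)=0$. For $u<u'$, trying $Z_{u'}$
at $u$ and $Z_u$ at $u'$ gives
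\[
(u'-u)V^{Z_{u'}}(t)\le\varphi(u)-\varphi(u')\le(u'-u)V^{Z_u}(t).
\]
So $u\mapsto V^{Z_u}(t)$ is nonincreasing, and $\varphi(0)-\varphi(1)$ lies between
its lower and upper Riemann sums on any grid. Therefore
\[
Q(t)=\int_0^1V^{Z_u}(t)\,du .
\]
By Fubini's theorem, the two sides of (\ref{eq:mixture}) have the same tail
integral, so they agree almost everywhere.\footnote{\label{fn:meas}Fubini's
theorem applies because $\int|T_Zv_Q|\le\int|v_Q|$ and $T_{Z_u}v_Q(i)$ is Borel in
$(u,i)$. To see the latter, note that $\cav(Q-uV)(t)$ is continuous in $t$ and
uniformly Lipschitz in $u$, so $\{(u,t):t\in Z_u\}$ is closed. The endpoints
$i^-=\max(Z_u\cap[0,i])$ and $i^+=\min(Z_u\cap[i,1])$ of the cell are then
semicontinuous in $(u,i)$. Finally, $T_{Z_u}v_Q(i)$ equals
$(V(i^-)-V(i^+))/(i^+-i^-)$ if $i^-<i^+$, and $v_Q(i^-)$ otherwise. The signal can
be recorded as $(u,i^-,i^+)\in[0,1]^3$.}

\textbf{2. The rating.} Conditional on $u$, the rank is uniform and
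$\vb(y)=v_Q(i)$. A market that sees $u$ and the cell therefore pays
$T_{Z_u}v_Q(i)$. Since $u$ is independent of $(y,i)$, (\ref{eq:mixture}) shows that
the expected payment given $(y,i)$ is $q(i)$. The interim price is thus
$\E[q(i)|y]$.

\textbf{3. The equivalence.} Every interim price is a mean-preserving contraction
of $\vb$, by two applications of Jensen's inequality. Conversely, let $p$ be such
a contraction and a nondecreasing function of $\vb$. For $t\in(0,1)$ and
$x=v_Q(t)$,
\[
\int_t^1p_Q\le(1-t)x+\E(p-x)^+\le(1-t)x+\E(\vb-x)^+=V(t).
\]
The means agree, so $p_Q\in\PP$. Step 2 then implements $\E[p_Q(i)|y]=p(y)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix $a$ and put $k=1+|\alpha|+|\ell|$. We use three short lemmas. The first is
known as Hardy's lemma.

\begin{lem}\label{lem:hardy}
Let $h_1,h_2$ have tail integrals $H_1\le H_2$, and let $m$ be nondecreasing with
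$h_1m$ and $h_2m$ integrable. If $m\ge0$ or $H_1(0)=H_2(0)$, then
$\int h_1m\le\int h_2m$.
\end{lem}

\begin{proof}
By truncation and dominated convergence we may take $m$ bounded. If
$H_1(0)=H_2(0)$, we may add a constant to make $m\ge0$. Then
$m=\int_0^\infty\mathbf 1\{m>x\}\,dx$, and each nonempty set $\{m>x\}$ is an
interval ending at $1$. The claim follows from $H_1\le H_2$ and Fubini's theorem.
\end{proof}

\begin{lem}\label{lem:compact}
(i) $\int(T_Zk_Q)|q|<\infty$ for every partition $Z$ and every $q\in\PP$.
(ii) Every sequence in $\PP$ has a subsequence $(q_n)$ with
$\int k_Q|q_n-q|\to0$ for some $q\in\PP$.
\end{lem}

\begin{proof}
Each $q\in\PP$ satisfies
\[
\frac1t\int_0^tv_Q\le\frac1t\int_0^tq\le q(t)\le\frac{Q(t)}{1-t}\le\frac{V(t)}{1-t}.
\]
By Helly's selection theorem, every sequence in $\PP$ therefore has a subsequence
$(q_n)$ that converges pointwise on $(0,1)$ to a nondecreasing $q$. If $v_Q$ is
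bounded, then $\PP$ is uniformly bounded. In that case (i) is immediate, and
$\int k_Q|q_n-q|\to0$ by dominated convergence. Appendix \ref{app:unbounded}
checks these two facts for unbounded $v_Q$. Since $k_Q\ge1$, the tail integrals
converge, so $q\in\PP$.
\end{proof}

\begin{lem}\label{lem:iron}
Let $h=\alpha_Q+\lambda\cdot\ell_Q$, with tail integral $H$ and contact set $Z$.
Then $T_Zv_Q$ maximizes $\int hq$ over $q\in\PP$, and the maximum is
$-\int v_Q\,d\cav H$.
\end{lem}

\begin{proof}
For $q\in\PP$,
\[
\int hq\ \le\ \int(T_Zh)\,q\ \le\ \int(T_Zh)\,v_Q\ =\ \int h\,(T_Zv_Q).
\]
All the integrals exist by Lemma \ref{lem:compact}(i). Both inequalities are Lemma
\ref{lem:hardy}: the first because $H\le\cav H$ and $q$ is nondecreasing, the
second because $Q\le V$ and $T_Zh$ is nondecreasing. The equality holds on $Z$ and
on each gap separately. Finally, $T_Zv_Q\in\PP$ because it is nondecreasing and
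$V^Z\le V$, and $T_Zh=-(\cav H)'$ gives the stated value.
\end{proof}

\subsubsection{Proof of the Theorem}

\begin{proof}
\textbf{1. The Lagrangian.} By Proposition \ref{prop:main} and its proof, every
monotone rating has $p(y)=q(i)$ for $q=p_Q\in\PP$. Conversely, every $q\in\PP$
yields a rating with $p=\E[q(i)|y]$, and this is a nondecreasing function of $\vb$.
In both cases $\E[fp]=\E[f(y)q(i)]=\int f_Q\,q$ for $f=\alpha,\ell$. The pairs of
objective values and constraint violations that monotone ratings generate thus
form the set
\[
K=\Big\{\Big(W(a)+\int\alpha_Q\,q,\ \int\ell_Q\,q-\nabla c(a)\Big):q\in\PP\Big\}
\subset\R\times\R^N .
\]
It is nonempty and convex, and it is compact by Lemma \ref{lem:compact}(ii).

Since $\E[\ell]=0$, we have
$\nabla_{\hat a}F(i|\hat a;a)|_{\hat a=a}=\int_0^i\ell_Q=-\int_i^1\ell_Q$. So
$\Gamma$ differs from the function $H$ of Lemma \ref{lem:iron} by a constant, and
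that lemma proves part 1. We now have
\[
D(a,\lambda)=\max_{(x,z)\in K}(x+\lambda\cdot z)\ \ge\
\max\{x:(x,0)\in K\}=w(a),
\]
where $\max\emptyset=-\infty$.

\textbf{2. The value.} Let $(x_n,z_n)$ maximize $x-n|z|^2/2$ over $K$, and put
$\lambda_n=-nz_n$. As $K$ is convex, the first order condition says that
$(x_n,z_n)$ also maximizes $x+\lambda_n\cdot z$ over $K$. Hence
\begin{equation}\label{eq:pen}
D(a,\lambda_n)=x_n-n|z_n|^2 .
\end{equation}
Let $d=\inf_\lambda D(a,\lambda)\ge w(a)$. If $d=-\infty$, then $d=w(a)$.
Otherwise (\ref{eq:pen}) gives $x_n\ge d+n|z_n|^2$. Since $(x_n)$ is bounded,
$z_n\to0$, and any limit point $(x,0)\in K$ has $x\ge d$. So $w(a)=d$, which
proves part 2.

\textbf{3. The multiplier.} If $D(a,\lambda)=w(a)$, then
$x\le w(a)+|\lambda||z|$ on $K$, which is (\ref{eq:steep}). Conversely,
(\ref{eq:steep}) and (\ref{eq:pen}) give
\[
w(a)\le D(a,\lambda_n)\le w(a)+|z_n|\,(\kappa-|\lambda_n|).
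\]
Hence $|\lambda_n|\le\kappa$ and $D(a,\lambda_n)\to w(a)$. Since $D(a,\cdot)$ is
continuous, any limit point of $(\lambda_n)$ is a multiplier.

It remains to check the two sufficient conditions. If $\alpha$ is constant, then
$x$ is constant on $K$, and $\kappa=0$ works. Suppose instead that $\nabla c(a)$ is
in the relative interior of $B(a)$. Then there is $\delta>0$ such that, for each
$(x,z)\in K$ with $z\ne0$, some point $(x',-\delta z/|z|)$ lies in $K$. The mixture
of these two points with weights proportional to $\delta$ and $|z|$ has second
coordinate zero, so its first coordinate is at most $w(a)$. That is,
$\delta\,(x-w(a))\le|z|\,(w(a)-x')$. So (\ref{eq:steep}) holds with
$\kappa=(w(a)-\min_Kx)/\delta$.
\end{proof}

\section{Unbounded Market Values}\label{app:unbounded}

Here we complete the proof of Lemma \ref{lem:compact} when $v_Q$ is unbounded.

\begin{proof}
\textbf{Part (i).} Suppose a nondecreasing integrable $q$ is averaged over
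disjoint intervals. It takes both signs on at most one of them. So the average of
$|q|$ exceeds the absolute value of the average of $q$ by at most a constant $C$.
Apply this to the intervals of ranks that belong to atoms of $\vb$. For $q\in\PP$
and the monotone interim price $p=\E[q(i)|y]$, Assumption \ref{ass:foa} gives
\[
\int k_Q|q|=\E\big[k(y)|q(i)|\big]\le\E\big[k\,(|p|+C)\big]<\infty .
\]
Next apply it to the gaps of $Z$, with a constant $C'$. Since $T_Zq\in\PP$,
\[
\int(T_Zk_Q)|q|=\int k_Q\,T_Z|q|\le\int k_Q\,(|T_Zq|+C')<\infty .
\]

\textbf{Part (ii).} Let $\bar k\ge0$ be the ironed version of $k_Q$, and let
$M>0$. For $q\in\PP$, the tail integral of $(q-M)^+$ at $t$ is
$\max_{j\in[t,1]}[Q(j)-M(1-j)]$, which is largest when $q=v_Q$. Two applications
of Lemma \ref{lem:hardy} give
\[
\int k_Q\,(q-M)^+\le\int\bar k\,(q-M)^+\le\int\bar k\,(v_Q-M)^+ .
\]
By part (i), the right side tends to zero as $M\to\infty$. Replacing $q(t)$,
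$v_Q(t)$ and $k_Q(t)$ by $-q(1-t)$, $-v_Q(1-t)$ and $k_Q(1-t)$ gives the same
conclusion for $(-q-M)^+$. Therefore
\[
\varepsilon(M):=\sup_{q\in\PP}\int k_Q\,(|q|-M)^+\longrightarrow0 .
\]
By Fatou's lemma, the pointwise limit $q$ of $(q_n)$ obeys the same bound.
Truncating $q_n$ and $q$ at $\pm M$ and using dominated convergence, we get
$\limsup_n\int k_Q|q_n-q|\le2\varepsilon(M)$. Letting $M\to\infty$ finishes the
proof.
\end{proof}

\end{document}
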